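\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\osc}{osc}

\title{Forced oscillators without friction\\ and without almost periodic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Landesman--Lazer condition does not yield almost periodic solutions of $\ddot u+g(u)=p(t)$. For every locally Lipschitz $g$ with finite limits $g(-\infty)<g(+\infty)$, and any two rationally independent frequencies, there is a quasi-periodic $p$, with prescribed average between these limits, for which no solution is almost periodic. If $g$ is strictly increasing, $p$ can be arbitrarily close to its average. With $2N+1$ frequencies the same phenomenon occurs for subquadratic and superquadratic systems in $\R^N$, including Duffing's equation. The proof rests on a linking argument for families of solutions.
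\end{abstract}

\section{Introduction}

We study the existence of almost periodic solutions, in the sense of Bohr, for the undamped oscillator
\begin{equation}\label{eq}
\ddot u+g(u)=p(t).
\end{equation}
Here $g$ is locally Lipschitz and has finite limits $g_\pm=g(\pm\infty)$, and the forcing is quasi-periodic:
\begin{equation}\label{qp}
p(t)=P(\theta+t\omega),\qquad P\in C(\T^d),\quad \theta\in\T^d=\R^d/\Z^d .
\end{equation}
The components of $\omega\in\R^d$ are always assumed to be rationally independent. The example to keep in mind is $\ddot u+\arctan u=p(t)$.

If the average of $p$ lies between $g_-$ and $g_+$, which is the Landesman--Lazer condition, then a periodic forcing always produces a periodic response. We ask whether a quasi-periodic forcing always produces an almost periodic response, of any amplitude and with any frequencies. The answer depends only on $d$.

\begin{theorem}\label{thm:A}
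Let $g_-<A<g_+$. Equation \eqref{eq} has an almost periodic solution for every forcing \eqref{qp} with average $A$ if and only if $d=1$.

More precisely, if $d\ge2$ there is $P\in C(\T^d)$ with average $A$ such that \eqref{eq} has no almost periodic solution for any $\theta$. If $g$ takes the value $A$ only once, then $\|P-A\|_\infty$ can be taken arbitrarily small.
\end{theorem}

With more frequencies, the obstruction is present in a large class of conservative systems
\begin{equation}\label{sys}
\ddot u+\nabla V(u)=p(t),\qquad u\in\R^N .
\end{equation}

\begin{theorem}\label{thm:B}
Let $V\in C^1(\R^N)$ have a locally Lipschitz gradient, and assume that
\begin{gather}
V\ge0,\quad\text{and}\quad u\cdot\nabla V(u)\ge\kappa\,(V(u)+|u|)\ \text{ for some $\kappa>0$ and all large $|u|$};\tag{h1}\label{h1}\\
\text{either }\ |\nabla V(u)|^2=o(V(u))\ \text{ or }\ |u|^2=o(V(u))\ \text{ as }|u|\to\infty.\tag{h2}\label{h2}
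\end{gather}
If $d\ge 2N+1$, there is $P\in C(\T^d,\R^N)$ with zero average such that \eqref{sys}, with the forcing \eqref{qp}, has no almost periodic solution for any $\theta$. If moreover
\begin{equation}\tag{h3}\label{h3}
\text{the origin is the only critical point of }V,
\end{equation}
then $\|P\|_\infty$ can be taken arbitrarily small.
\end{theorem}

This applies to $V(u)=(1+|u|^2)^{q/2}$ with $q\ge1$, $q\ne2$. It also applies to $\ddot u+u^3=p(t)$ and $\ddot u+u+u^3=p(t)$, with any three independent frequencies.

Bounded solutions are traditionally the first step towards almost periodic ones. For linear equations with constant coefficients and almost periodic forcing the two notions coincide, by the Bohr--Neugebauer theorem, and the theories of Favard and Amerio pass from one to the other under separation hypotheses; see \cite{Fi}. For \eqref{eq} the first step has a long history. Lazer \cite{La} solved the periodic problem, and Ahmad \cite{Ah} and Ortega \cite{Or} found bounded solutions in the presence of friction. Soave and Verzini \cite{SV} removed the friction for increasing $g\in C^2$ with one inflection point. They obtained infinitely many bounded solutions whenever $p$ is bounded, continuous, and has an asymptotic average in $(g_-,g_+)$. Sublinear and superlinear forces had been treated in \cite{OV,Ve}.

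The second step is the problem of combination tones, which for Duffing's equation goes back at least to Stoker \cite{St}. The positive answers require further hypotheses: smoothness and Diophantine frequencies, as in Moser \cite{Mo} and Levi--Zehnder \cite{LZ}, or strong friction, as in Gentile--Vaia \cite{GV}. The negative results closest to ours are the examples of Fink--Frederickson \cite{FF}, Johnson \cite{Jo} and Ortega--Tarallo \cite{OT}, in which the time-dependent coefficients or nonlinearities are built for the purpose; see also \cite{Or2} for a discussion of the pendulum. In our results the nonlinearity is given, only an additive forcing is chosen, and solutions of all amplitudes have to be excluded. Together with \cite{SV}, Theorem \ref{thm:A} gives arbitrarily small two-frequency forcings for which $\ddot u+\arctan u=p(t)$ has infinitely many bounded solutions, none of them almost periodic.

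The proof starts from the fact that limits of translates of an almost periodic solution form a bounded continuous family of solutions, parametrized by the phase $\theta$. We construct $P$ together with a second family, which is large both in the past and in the future, and has different degrees about the origin at the two ends. The two families cannot meet, by uniqueness for the Cauchy problem, but they must meet by homotopy invariance. The second family is driven by a small force in phase with the velocity (Section \ref{sec:feedback}). If $d\ge 2N+1$, there is enough room in $\T^d$ to prescribe this force, and Theorem \ref{thm:B} follows (Section \ref{sec:systems}).

For $d=2$ there is no such room, since every orbit returns to every transversal arc. In Section \ref{sec:barrier} we show that suitable kicks create energy barriers, which an almost periodic family cannot straddle. In Section \ref{sec:two} we use the linking argument between consecutive barriers to force such a family above all of them.

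Three of the tools are classical. Pumping energy by a force adapted to the motion goes back to Littlewood \cite{Li}. Tall flow boxes are a standard device for building continuous functions over a rotation. The area argument of Lemma \ref{lem:zone} is the intersection property from the theory of twist maps.

Our functions $P$ are only continuous on the torus. For Duffing's equation with Diophantine $\omega$ they cannot be smooth, by \cite{LZ}. We leave open the case of smooth $P$ with Liouville frequencies, and the case $2\le d\le 2N$ of Theorem \ref{thm:B} beyond what Theorem \ref{thm:A} covers.

\section{Preliminaries}

In Theorem \ref{thm:A} we may subtract $A$ from $g$ and $p$, so that $g_-<0<g_+$. If $g$ has only one zero, we translate it to the origin. Let $V$ be the primitive of $g$ whose minimum is $0$. Then \eqref{eq} has the form \eqref{sys}, conditions \eqref{h1} and \eqref{h2} hold, and so does \eqref{h3} if the zero is unique.

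Lazer's theorem \cite{La} states, for such $g$, that every continuous periodic $p$ with zero average admits a periodic solution. This settles the case $d=1$. A function of two angles is also a function of $d\ge2$ angles, so Theorem \ref{thm:A} reduces to the following statement.

\begin{theorem}\label{thm:main}
Let $g$ be locally Lipschitz with finite limits $g_-<0<g_+$, and let $d=2$. There is $P\in C(\T^2)$ with zero average such that \eqref{eq} has no almost periodic solution for any $\theta$. Under \eqref{h3}, $\|P\|_\infty$ can be taken arbitrarily small.
\end{theorem}

We regard solutions of \eqref{sys} as curves $x=(u,v)$, with $v=\dot u$, and we call
\[
\rho(x)=\big(1+|v|^2+2V(u)\big)^{1/2}
\]
the \emph{level} of $x$. Integrating \eqref{h1} along rays gives $V(u)\ge\kappa|u|-C$. Hence $\rho$ is proper and, for some $C_0>0$,
\begin{equation}\label{basic}
|v|\le\rho,\qquad |u|\le C_0\rho^2 .
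\end{equation}
Along solutions $\dot\rho=p\cdot v/\rho$. Thus $|\dot\rho|\le|p|$, and all solutions are global. If $u$ is an almost periodic solution, then $\ddot u$ is bounded, so $\dot u$ is almost periodic too.

Given $P$ and a number $\bar\rho$, let $\mathcal A(\bar\rho)$ be the set of pairs $(\theta,x)$ such that $x$ is an almost periodic solution for the forcing $P(\theta+t\omega)$ and $\sup_t\rho(x(t))\le\bar\rho$. This set is invariant under $(\theta,x)\mapsto(\theta+t\omega,x(t+\cdot))$. Our aim is to make it empty for every $\bar\rho$.

\begin{lemma}\label{lem:family}
Let $(\theta,x)\in\mathcal A(\bar\rho)$. There is $X:\R\times\R^d\to\R^{2N}$ such that
\[
X(\cdot,0)=x,\qquad (\theta+\xi,X(\cdot,\xi))\in\mathcal A(\bar\rho)\quad\text{for all }\xi\in\R^d .
\]
Moreover, $X$ is a uniform limit of trigonometric polynomials in $(t,\xi)$, each periodic in $\xi$ with respect to some lattice $n\Z^d$. In particular, $X$ is uniformly continuous, and almost periodic along every line.
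\end{lemma}

\begin{proof}
Let $x_i(t)=\sum_\lambda c_{i,\lambda}e^{2\pi\mathrm i\lambda t}$ be real trigonometric polynomials converging uniformly to $x$. Choose a $\Q$-linear map $\psi:\R\to\Q^d$ sending $\omega_1,\dots,\omega_d$ to the canonical basis, and put
\[
X_i(t,\xi)=\sum_\lambda c_{i,\lambda}e^{2\pi\mathrm i(\lambda t+\psi(\lambda)\cdot\xi)} .
\]
Fix $\xi$. By Kronecker's theorem there are times $t_k$ such that $e^{2\pi\mathrm i\lambda t_k}\to e^{2\pi\mathrm i\psi(\lambda)\cdot\xi}$ for all the countably many exponents involved and for $\lambda=\omega_1,\dots,\omega_d$. Then $t_k\omega\to\xi$ in $\T^d$, and $x_i(\cdot+t_k)\to X_i(\cdot,\xi)$ uniformly.

It follows that $\|X_i-X_{i'}\|_\infty\le\|x_i-x_{i'}\|_\infty$. So $X_i$ converges uniformly to some $X$, and $x(\cdot+t_k)\to X(\cdot,\xi)$ uniformly. We conclude by passing to the limit in the integrated equation.
\end{proof}

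\section{Raising the energy by feedback}\label{sec:feedback}

In this section we assume \eqref{h1} and consider the system
\begin{equation}\label{loop}
\dot u=v,\qquad \dot v=-\nabla V(u)+a(t)\frac v\rho+e(t)+f(t).
\end{equation}
We call $a$ the \emph{gain}. The term $e$ will be small. The term $f$ may be large, but it will have a bounded primitive. We say that $f$ is \emph{$B$-admissible} if $B$ bounds $|f|$, the Lipschitz constant of $f$, and $|\int_If|$ for every bounded interval $I$.

The change of variables $(t,v)\mapsto(-t,-v)$ turns each of the following estimates into one for decreasing time, with a gain of the opposite sign.

\begin{lemma}\label{lem:gain}
There are $a_0,c_0\in(0,1/2]$, with $C_0a_0\le1/2$, and $\rho_0>0$ with the following property. Let $x$ solve \eqref{loop} on $I=[t_0,t_1]$, with $0\le\alpha\le a(t)\le a_0$, $\rho\ge\rho_0$ and $|e|+|f|\le B+1$. Then
\begin{equation}\label{gain}
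\rho(t_1)\ge(1-C_0\alpha)\rho(t_0)+c_0\alpha|I|-2\int_I|e|-\mathcal E,
\end{equation}
where $\mathcal E$ can be estimated as follows.
\begin{itemize}
\item[(i)] If $\nabla V$ is bounded, then $\mathcal E\le C_1\big(\sup_I|F|+\int_I|F|/\rho\big)$ for any primitive $F$ of $f$.
\item[(ii)] If \eqref{h2} holds and $f$ is $B$-admissible, then $\mathcal E\le C_1+\varsigma(\min_I\rho)\,|I|$.
\end{itemize}
The constant $C_1\ge1$ and the nonincreasing function $\varsigma$ depend only on $V$ and $B$, and $\varsigma(+\infty)=0$.
\end{lemma}

\begin{proof}
By \eqref{h1} we can choose $c_0\le1/2$ and $\rho_0$ so that $|v|^2+u\cdot\nabla V\ge6c_0\rho^2$ when $\rho\ge\rho_0$. We also require that $\rho(x)\ge\rho_0$ imply $|x|\ge1$. Take $a_0\le1/2$ with $3C_0a_0\le2c_0$, and put
\[
\mathcal L=\rho-\frac\alpha2\,\frac{u\cdot v}{\rho^2},\qquad
Y=\nabla_v\mathcal L=\frac v\rho-\frac\alpha2\Big(\frac u{\rho^2}-\frac{2(u\cdot v)v}{\rho^4}\Big).
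\]
By \eqref{basic}, $|\mathcal L-\rho|\le C_0\alpha\rho/2$ and $|Y-v/\rho|\le3\alpha|u|/(2\rho^2)\le3C_0\alpha/2$. In particular $|Y|\le2$, and
\begin{align*}
\dot{\mathcal L}&=-\frac\alpha2\,\frac{|v|^2-u\cdot\nabla V}{\rho^2}+Y\cdot\Big(a\frac v\rho+e+f\Big)\\
&\ge\frac\alpha2\,\frac{|v|^2+u\cdot\nabla V}{\rho^2}-\frac32C_0a_0\alpha+Y\cdot(e+f)
\ \ge\ 2c_0\alpha-2|e|+Y\cdot f .
\end{align*}
Integrating and dividing by $1+C_0\alpha/2$, we get \eqref{gain} with $\mathcal E=|\int_IY\cdot f|$.

Differentiating $Y$ and using \eqref{basic} gives $|\dot Y|\le C(1+|\nabla V|)/\rho$, with $C$ depending on $V$ and $B$. The identity
\[
\int_IY\cdot f=\big[Y\cdot F\big]_{t_0}^{t_1}-\int_I\dot Y\cdot F
\]
proves (i). It also proves (ii) in the first case of \eqref{h2}, where $|\nabla V|/\rho\to0$ as $\rho\to\infty$. In the second case $|u|/\rho\to0$ as $\rho\to\infty$. Then (ii) follows from the bound on $Y-v/\rho$ and from
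\[
\int_I\frac{f\cdot v}\rho=\Big[\frac{f\cdot u}\rho\Big]_{t_0}^{t_1}-\int_I\frac{\dot f\cdot u}\rho+\int_I\frac{(f\cdot u)\dot\rho}{\rho^2}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:gain}
Assume \eqref{h2}. For $\alpha\in(0,a_0]$ and $B\ge0$ there is $R_*(\alpha,B)\ge8\rho_0$ with the following property. If $a\equiv\alpha$, $|e|\le c_0\alpha/4$, $f$ is $B$-admissible and $\rho(t_0)\ge R_*$, then
\[
\rho(t)\ge\tfrac14\rho(t_0)+\tfrac14c_0\alpha(t-t_0)\qquad\text{for }t\ge t_0 .
\]
\end{corollary}

\begin{proof}
Take $R_*\ge\max\{8\rho_0,4C_1\}$ with $\varsigma(R_*/8)\le c_0\alpha/4$. By \eqref{gain}, the inequality holds as long as $\rho\ge R_*/8$. It therefore prevents $\rho$ from reaching that value.
\end{proof}

Let $m=2N-1$. The \emph{degree} of a map $\T^m\to\R^{2N}\setminus\{0\}$ is the degree of its radial projection onto the unit sphere $S^m$.

\begin{lemma}\label{lem:start}
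Let $R\ge\rho_0$ and $\eps\in(0,a_0]$. There are $T\ge1$ and continuous functions $z(t,s)$, $q(t,s)$ on $[-T,T]\times\T^m$ such that:
\begin{itemize}
\item[(i)] $z(\cdot,s)$ solves \eqref{sys} with forcing $q(\cdot,s)$;
\item[(ii)] $q$ is Lipschitz in $t$, uniformly in $s$, and vanishes for $t=\pm T$;
\item[(iii)] $\rho(z(\pm T,s))\ge R$, the map $z(-T,\cdot)$ has degree $0$, and $z(T,\cdot)$ has degree $1$.
\end{itemize}
Under \eqref{h3} we can also require $|q|\le\eps$.
\end{lemma}

\begin{proof}
Fix $x_0\in S^m$ and a continuous map $\phi:\T^m\to S^m$ of degree $1$. For $\lambda>0$, let $u_-(t)$ be the unforced solution with datum $\lambda x_0$ at $t=-1$, and let $u_+(t,s)$ be the one with datum $\lambda\phi(s)$ at $t=1$. Choose a smooth $\beta(t)$ equal to $0$ near $-1$ and to $1$ near $1$. On $[-1,1]$ put
\[
u=(1-\beta)u_-+\beta u_+,\qquad z=(u,\dot u),\qquad q=\ddot u+\nabla V(u).
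\]
For large $\lambda$ this gives (i)--(iii) with $T=1$.

Under \eqref{h3}, take instead $\lambda$ so small that $|q|\le\eps$. Continue $z$ for $1\le|t|\le T$ by \eqref{loop}, with $e=f=0$ and gain
\[
a(t)=\eps\operatorname{sgn}(t)\min\{1,|t|-1,T-|t|\},
\]
and put $q=av/\rho$ there. The level is nondecreasing in $|t|$, and the origin is the only minimum point of $\rho$. Hence $z$ does not vanish, and the degrees are preserved.

It remains to see that, for the constant gain $\eps$, the level of every nonzero solution tends to infinity. Otherwise its limit set would be a nonempty compact invariant set on which $\rho$ is constant. On this set $v=0$, so it would reduce to the origin, which is impossible. The divergence is monotone, hence uniform on compact sets of nonzero data. So (iii) holds for large $T$.
\end{proof}

\section{Forcing terms with $2N+1$ frequencies}\label{sec:systems}

Let $m=2N-1$ and $d\ge m+2$. We write $\omega=(\omega',\omega'')\in\R^m\times\R^{d-m}$ and
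\[
\theta(t,s)=(s,0)+t\omega,\qquad t\in\R,\ s\in\T^m .
\]
The next lemma is the only place where the number of frequencies matters.

\begin{lemma}\label{lem:ext}
Let $q:\R\times\T^m\to\R^N$ be continuous, compactly supported and uniformly Lipschitz in $t$, with $\int_\R q(t,s)\,dt=0$ for every $s$. There is $B$ such that, for every $T>0$, some $Q\in C(\T^d,\R^N)$ satisfies
\[
\|Q\|_\infty\le\|q\|_\infty,\qquad Q(\theta(t,s))=q(t,s)\ \text{ for }|t|\le T,
\]
and $t\mapsto Q(\theta+t\omega)$ is $B$-admissible for every $\theta$.
\end{lemma}

\begin{proof}
We may assume that $q$ is supported in $\{|t|<T\}$. Since $d-m\ge2$, the map $t\mapsto t\omega''$ is injective from $\R$ into $\T^{d-m}$. Hence, for small $\delta$, the map
\[
(t,s,\xi)\mapsto(s+t\omega',\xi+t\omega''),\qquad|t|\le T,\quad\xi\perp\omega'',\quad|\xi|\le\delta,
\]
embeds a flow box in $\T^d$. Put $Q=(1-|\xi|/\delta)\,q(t,s)$ in the box and $Q=0$ outside. Along an orbit, $Q$ is a sum of disjointly supported translates of functions $\lambda q(\cdot,s)$ with $0\le\lambda\le1$, and each of them has integral zero. So we can take for $B$ the largest of $\|q\|_\infty$, the Lipschitz constant of $q$ in $t$, and $2\sup_s\int|q|\,dt$.
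\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $\eps\in(0,a_0]$ and put $\eps_j=2^{-j}\eps$. We construct times $T_j\uparrow\infty$, a family $z(t,s)$, and functions $q_j=q_j^0+e_j$ as in Lemma \ref{lem:ext}.

The function $q_j^0$ will be supported in $\{T_{j-1}\le|t|\le T_j\}$, where $T_0=0$. Once it is known, we set
\[
e_j(t,s)=-\varphi_j(t)\int_\R q^0_j(t',s)\,dt' .
\]
Here $\varphi_j\ge0$ is smooth, compactly supported in $(T_j,+\infty)$, has integral $1$, and is so small that $|e_j|\le c_0\eps_{j+1}/4$. Let $B_j$ be the constant of Lemma \ref{lem:ext} for $q_j$, and let
\[
S_j=B_1+\dots+B_j,\quad S_0=0,\qquad R_j=R_*(\eps_{j+1},S_{j-1})+S_{j-1}+1+j .
\]

\paragraph{Step 1)} \emph{Construction of $P$ and $z$.}
Lemma \ref{lem:start}, applied with $R_1$ and $\eps_1$, gives $T_1$, $q_1^0$, and $z$ on $[-T_1,T_1]$.

Suppose that we have defined $q_1,\dots,q_j$, extensions $Q_1,\dots,Q_{j-1}$ of $q_1,\dots,q_{j-1}$, and $z$ on $[-T_j,T_j]$, with $\rho(z(\pm T_j,s))\ge R_j$. Continue $z$ for $T_j\le|t|\le T_{j+1}$ by \eqref{loop}, with
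\[
a=\eps_{j+1}\operatorname{sgn}(t)\min\{1,|t|-T_j,T_{j+1}-|t|\},\qquad e=e_j,\qquad f=\sum_{i<j}Q_i(\theta(t,s)).
\]
On the unit intervals where $|a|<\eps_{j+1}$, the level changes by at most $S_{j-1}+1$. On the remaining intervals Corollary \ref{cor:gain} applies. So, if $T_{j+1}$ is large, $z$ does not vanish and $\rho(z(\pm T_{j+1},s))\ge R_{j+1}$. Put $q^0_{j+1}=av/\rho$. Only at this point do we choose $Q_j$, by Lemma \ref{lem:ext} with $T=T_{j+1}$. This completes the induction.

We have $\|Q_j\|_\infty\le\eps_j$ for $j\ge2$, and also for $j=1$ under \eqref{h3}. Thus $P=\sum_jQ_j$ is continuous, and $\|P\|_\infty\le\eps$ under \eqref{h3}. Its average is zero, because each $Q_j$ has bounded primitives along orbits.

At the points $\theta(t,s)$ with $T_j\le|t|\le T_{j+1}$ we have $Q_j=e_j$, $Q_{j+1}=q_{j+1}^0$, and $Q_i=0$ for $i\ge j+2$. For $|t|\le T_1$ we have $P=q_1^0$. Hence $z(\cdot,s)$ solves \eqref{sys} on $\R$ with forcing $P(\theta(t,s))$. For every $j$, the maps $z(-T_j,\cdot)$ and $z(T_j,\cdot)$ have degrees $0$ and $1$.

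\paragraph{Step 2)} \emph{There is no almost periodic solution.}
Otherwise Lemma \ref{lem:family} gives a bounded family $X(t,s)$, $s\in\R^m$, of solutions for the same forcings $P(\theta(t,s))$. Choose $j$ such that $|z(\pm T_j,s)|>\|X\|_\infty+1$ for all $s$. By Gronwall's inequality there is $\delta\in(0,1)$ such that
\[
|z-X|\ge2\delta\qquad\text{on }[-T_j,T_j]\times\R^m .
\]
By Lemma \ref{lem:family} again, there is a continuous $\tilde X$ with $\|X-\tilde X\|_\infty<\delta$ which is $n\Z^m$-periodic in $s$ for some $n$. Then $z-\tilde X$ is a homotopy of maps from $\R^m/n\Z^m$ to $\R^{2N}\setminus\{0\}$. At $t=\pm T_j$ we have $|\tilde X|<|z|$, so there $z-\tilde X$ has the same degree as $z$. On this covering torus the two degrees are $0$ and $n^m$, a contradiction.
\end{proof}

\section{Energy barriers at large amplitude}\label{sec:barrier}

From now on $N=1$ and $g$ is as in Theorem \ref{thm:main}. The substitution $u(t)=R^2w(t/R)$ turns \eqref{eq} into
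\begin{equation}\label{scaled}
\ddot w+g(R^2w)=\tilde p(t),\qquad\tilde p(t)=p(Rt).
\end{equation}
Throughout this section time is measured in these rescaled units. We compare \eqref{scaled} with the limit equation
\begin{equation}\label{limit}
\ddot w+g_\infty(w)=q(t),\qquad g_\infty(w)=g_\pm\ \text{ for }\pm w>0 .
\end{equation}

Put $r=(\dot w^2+2g_\infty(w)w)^{1/2}$. The ratio $\rho/(Rr)$ tends to $1$ as $(u,v)\to\infty$. For $q=0$, the curves $r=\text{const}$ are orbits of \eqref{limit} with period $\tau r$, where $\tau=2/g_++2/|g_-|$. Let $\vt\in\R/\Z$ be the fraction of this period elapsed since the passage through $\{w=0,\ \dot w>0\}$. Then $\dot w=r\,y(\vt)$, where $y$ is continuous, $1$-periodic, and affine on each of two complementary arcs.

We use $(r,\vt)$ as coordinates on the punctured plane for both equations, and we always lift $\vt$ continuously. Along solutions of \eqref{limit},
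\begin{equation}\label{polar}
\dot r=q\,y(\vt),\qquad\Big|\dot\vt-\frac1{\tau r}\Big|\le C\frac{|q|}r .
\end{equation}
All forcing terms in this section are bounded by a fixed constant $B\ge1$.

\begin{lemma}\label{lem:approx}
Consider initial points with $1/2\le r\le2$, and forcings $q$ with $\int_0^\ell|q|\le1/4$. The solution of \eqref{limit} on $[0,\ell]$ is unique, and depends continuously on the initial point and on $q$ in the weak$^*$ topology. Distinct initial points give distinct final points.

Moreover, for every $\delta>0$ there are $\eta,R_0>0$ with the following property. If $R\ge R_0$ and $|\int_0^t(\tilde p-q)|\le\eta$ on $[0,\ell]$, then the coordinates $(r,\vt)$ of the solutions of \eqref{scaled} and \eqref{limit} with the same initial point differ by at most $\delta$.
\end{lemma}

\begin{proof}
Take a sequence of solutions of \eqref{scaled} with $R\to\infty$, or of \eqref{limit}, whose initial points converge and whose forcings converge weakly$^*$ to $q$. A subsequence converges in $C^1$ to a function $w$ which satisfies \eqref{limit} on $\{w\ne0\}$. Until $(w,\dot w)$ reaches the origin, the zeros of $w$ are simple, so \eqref{limit} holds almost everywhere and $|\dot r|\le|q|$. Hence $r\ge1/4$ on all of $[0,\ell]$.

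Between consecutive zeros $w$ is obtained by two integrations, so it is determined by its data at any one time. This gives the first part. The second follows by contradiction from the same compactness argument.
\end{proof}

A \emph{kick} of amplitude $\mu$ and phase $\sigma\in\R/\Z$ is the function
\[
k(t,\sigma)=\mu\sin^2\Big(\frac{\pi t}{2\tau}\Big)\cos2\pi\Big(\frac t\tau+\sigma\Big),\qquad0\le t\le2\tau .
\]
The values of the factor $\sin^2$ at $t$ and $t+\tau$ add up to $1$. In particular $\int k\,dt=0$.

\begin{lemma}\label{lem:kick}
There are arbitrarily small $\mu>0$, with $\int|k|\,dt\le1/100$, and numbers $\phi\in\R$ and $0<2\nu\le\gamma\le1/100$, such that the following holds for \eqref{limit} whenever $\int|e|\le\nu$.
\begin{itemize}
\item[(i)] Let $q=k(\cdot,\sigma)+e$ on $[0,2\tau]$, and suppose that at one endpoint the solution has angle $\vt_*$ and $|r-1|\le2\gamma$. Then $|\vt(2\tau)-\vt(0)-2|\le1/4$ and
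\[
\big|r(2\tau)-r(0)-10\gamma\cos2\pi(\vt_*-\sigma-\phi)\big|\le2\gamma .
\]
\item[(ii)] Consider two solutions on an interval of length $\ell\ge1$, each forced by its own term $e$, with $r=1-\gamma$ and $r=1+\gamma$ respectively at one endpoint. Then the angle of the first increases by at least $3\gamma\ell/(2\tau)$ more than the angle of the second.
\end{itemize}
\end{lemma}

\begin{proof}
The derivative $y'$ takes two different values on complementary arcs, so the first Fourier coefficient of $y$ is not zero. Hence there are $b_0>0$ and $\phi$ such that
\[
\int_0^{2\tau}k(t,\sigma)\,y(\vt+t/\tau)\,dt=\mu\tau\int_0^1\cos2\pi(\xi+\sigma)\,y(\vt+\xi)\,d\xi=\mu b_0\cos2\pi(\vt-\sigma-\phi).
\]
Put $\gamma=\mu b_0/10$. In case (i), \eqref{polar} gives $r=1+O(\mu)$ and $\vt(t)=\vt(0)+t/\tau+O(\mu)$. The error in the formula for $r(2\tau)-r(0)$ is therefore at most $\nu+O(\mu^2)$, and (i) holds for small $\mu$.

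In case (ii), \eqref{polar} bounds the difference from below by $2\gamma\ell/\tau-C\nu(\ell+1)$. It suffices to take $\nu$ small compared with $\gamma$.
\end{proof}

Fix these constants. Given an integer $M\ge1$ and numbers $L\ge1$, $T\ge2$, we divide the time axis according to a periodic \emph{schedule} of period
\[
\Pi=(2M+2)T+2ML+4\tau .
\]
The period $[-T/2,\Pi-T/2]$ consists of the following four \emph{pieces}, in this order:
\begin{itemize}
\item the \emph{central interval} $[-T/2,T/2]$;
\item a \emph{kick interval} of length $2\tau$;
\item the \emph{working zone}, made of $2M+1$ \emph{waits} of length $T$ separated by $2M$ \emph{slots} of length $L$;
\item a second kick interval of length $2\tau$.
\end{itemize}
This division is symmetric about $0$ and about $\Pi/2$, which is the midpoint of the middle wait. On this period, let $\mathcal K(t,\sigma)$ be the kick of phase $\sigma$ in the first kick interval, the kick of phase $0$ in the second, and zero elsewhere. The slots are reserved for the feedback which will carry solutions across the barrier in Section \ref{sec:two}.

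\begin{definition}\label{def:adapted}
A continuous function $\tilde p(t,s)$ on $\R^2$ is \emph{$\eta$-adapted} if there are $n>0$ and real numbers $\sigma_i$, $i\in\Z$, with the following property. For every piece $I$ of the $i$-th period and every interval $J$ of length at most $2/n$, we can write
\[
\tilde p(t,s)=\mathcal K(t-i\Pi,ns+\sigma_i)+h(t)+e(t,s)+f(t,s)\qquad\text{on }I\times J,
\]
where:
\begin{itemize}
\item $h$ is supported in the slots and $|h|\le1/(10L)$;
\item $|e|\le\nu/\Pi$;
\item at least one of $h$ and $e$ vanishes identically;
\item $|\int_{I'}f\,dt|\le\eta$ for every interval $I'\subset I$.
\end{itemize}
\end{definition}

An \emph{arc} is a continuous family of solutions of \eqref{scaled}, with forcings $\tilde p(\cdot,s)$, parametrized by a compact interval $J$. Its \emph{length} is $|J|$, and $\osc$ denotes the oscillation over $J$. At a given time, we call the arc
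\begin{itemize}
\item \emph{transversal} if the range of $r$ is $[1-\gamma,1+\gamma]$ and $\osc\vt\le4$;
\item \emph{coiled} if $|r-1|\le2\gamma$ and $\osc\vt\ge5$.
\end{itemize}
We shall use the elementary fact that, if a continuous function on an interval has oscillation at least $l\in\mathbb N$, then it has oscillation exactly $1$ on each of $l$ non-overlapping subintervals.

\begin{lemma}\label{lem:zone}
Fix $M$ and $L$. For every sufficiently large $T$ there are $\eta,R_0>0$ with the following property. Let $R\ge R_0$, and suppose that on a working zone the forcing of an arc is $h(t)+f(t,s)$, with $h$ and $f$ as in Definition \ref{def:adapted}. If the arc is transversal at one end of the zone, then it has a subarc which is coiled at the other end.
\end{lemma}

\begin{proof}
By time reversal it suffices to go forward. Suppose that the statement fails for a sequence $T_i\to\infty$. For each $i$ we choose a counterexample with $\eta$ so small and $R$ so large that Lemma \ref{lem:approx} applies on every wait and slot with $\delta=1/i$. Passing to a subsequence, the corresponding functions $h_i$ converge weakly$^*$ on each slot.

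Then, on $\{1/2\le r\le2\}$ and up to errors $o(1)$, a wait acts as
\[
(r,\vt)\mapsto\big(r,\vt+T_i/(\tau r)\big),
\]
and each slot acts as a fixed continuous injective map $\Phi$, the time-$L$ map of \eqref{limit} with the limit forcing. The map $\Phi$ changes $\vt$ by a bounded amount.

Let $b\ge0$ and $1-\gamma\le r_1<r_2\le1+\gamma$. At a given stage, we say that the sequence is \emph{in position} $(b,[r_1,r_2])$ if there are subarcs on which the range of $r$ converges to $[r_1,r_2]$ and
\[
\osc\big(\vt-bT_i/(\tau r)\big)=o(T_i).
\]
Initially it is in position $(0,[1-\gamma,1+\gamma])$. A wait replaces $b$ by $b+1$. We claim that after each slot the sequence is again in some position. After the last wait we then have $b\ge1$, so $\osc\vt\to\infty$ and the subarcs are coiled. This will be the desired contradiction.

At the entrance of a slot $b\ge1$. If $r\circ\Phi=r$ on $\{r_1\le r\le r_2\}$, the position does not change. Otherwise there is $r_*\in(r_1,r_2)$ such that $r\circ\Phi$ is not identically $r_*$ on the curve $c=\{r=r_*\}$.

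We show that $r\circ\Phi-r_*$ takes both signs on $c$. Both $c$ and $\Phi(c)$ are Jordan curves, and they are different. So there is a closed disc $U$, centred on $c$, which is disjoint from $\Phi(c)$. On $c$, the map $\Phi$ is the uniform limit, as $R\to\infty$, of the time-$L$ maps $\Phi_R$ of \eqref{scaled} with the same forcing. These are area-preserving homeomorphisms of the plane, and $\Phi_R(c)$ winds once around the origin. Let $\Omega=\{r<r_*\}$.
\begin{itemize}
\item If $r\circ\Phi\le r_*$ on $c$, then $\Phi_R(\Omega)\subset\{r\le r_*+o(1)\}\setminus U$.
\item If $r\circ\Phi\ge r_*$ on $c$, then $\Phi_R(\Omega)\supset\{r\le r_*-o(1)\}\cup U$.
\end{itemize}
Both alternatives contradict $|\Phi_R(\Omega)|=|\Omega|$ for large $R$.

Since $b\ge1$, we can pass to smaller subarcs which contain a point with $r=r_*$ and have $\osc\vt=1$. On them $r\to r_*$ uniformly, so they converge to the whole curve $c$. After the slot their angle has bounded oscillation, and the range of $r$ contains a fixed neighbourhood of $r_*$. Restricting them once more, we obtain a position with $b=0$. This proves the claim.
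\end{proof}

\begin{proposition}[Barrier]\label{prop:barrier}
Fix $M$ and $L$. There are $T\ge2$ and $\eta,R_0>0$ with the following property. Let $R\ge R_0$, let $\tilde p$ be $\eta$-adapted, and let $X(t,s)$ be a uniformly continuous family on $\R^2$ of solutions of \eqref{scaled} with forcings $\tilde p(\cdot,s)$. Assume that $X(0,\cdot)$ is almost periodic. If $r(X(0,s))>1+\gamma$ for some $s$, then $r(X(0,s))\ge1-\gamma$ for every $s$.
\end{proposition}

\begin{proof}
Choose $T$, $\eta$ and $R_0$ so that $\gamma T/\tau\ge10$, Lemma \ref{lem:zone} applies, and Lemma \ref{lem:approx} applies on all the pieces, in both time directions, with $\delta=\gamma/2$. We call an arc \emph{short} if its length is at most $2/n$. In a kick interval we denote the phase by $\sigma$; thus $\osc\sigma\le2$ on a short arc.

\paragraph{Step 1)} \emph{Suppose that a short arc has $|r-1|\le2\gamma$ and $\osc(\vt-\sigma)=1$ at one end of a kick interval. Then it has a transversal subarc at the other end.}
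The cosine in Lemma \ref{lem:kick}(i) takes both values $\pm1$ on the arc. So, at the other end, $r$ takes values above $1+5\gamma$ and below $1-5\gamma$. Moreover, there $\osc\vt\le3+2(1/4+\delta)\le4$.

\paragraph{Step 2)} \emph{A short arc which is transversal at one end of a central interval, or of a working zone, has a coiled subarc at the other end.}
If $h=0$, then $r$ changes by at most $\nu+\delta\le\gamma$. By Lemma \ref{lem:kick}(ii), at the other end $\osc\vt\ge15-4-2\delta\ge5$. If $h\ne0$, then $e=0$ and Lemma \ref{lem:zone} applies.

\paragraph{Step 3)} \emph{No short subarc of $X$ is transversal at an end of a kick interval.}
Suppose that there is one, and move in time away from that kick interval. By Step 2 we reach the next kick interval with a coiled subarc, on which $\osc(\vt-\sigma)\ge3$. It contains two non-overlapping subarcs with $\osc(\vt-\sigma)=1$. Applying Step 1 to the shorter one, we obtain beyond this kick a transversal arc of at most half the original length.

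Repeating the argument, we find transversal arcs of arbitrarily small length. Each contains points with $r=1-\gamma$ and $r=1+\gamma$ at the same time. This contradicts the uniform continuity of $X$.

\paragraph{Step 4)} \emph{Conclusion.}
Suppose that $r(X(0,\cdot))$ takes values above $1+\gamma$ and below $1-\gamma$. By almost periodicity, a value of the second kind occurs to the left of one of the first kind. So there is $J=[s_1,s_2]$ on which $|r(X(0,s))-1|\le\gamma$, with value $1-\gamma$ at $s_1$ and $1+\gamma$ at $s_2$.

At the times $\pm T/2$ this arc has $|r-1|\le2\gamma$. Let $\vt_\pm(s)$ be its angles at these times, and let $\Delta$ denote the increment from $s_1$ to $s_2$. Lemma \ref{lem:kick}(ii), applied to the two halves of the central interval, gives $\Delta(\vt_+-\vt_-)\le-10$. The kick beginning at $T/2$ has phase $\sigma=ns+\sigma_0$, and the one ending at $-T/2$ has phase $0$. Therefore
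\[
\Delta(\vt_+-\sigma)-\Delta\vt_-\le-10-n|J| .
\]
So one of the functions $\vt_+-\sigma$ and $\vt_-$ has oscillation at least $5+n|J|/2$. It then has oscillation $1$ on each of more than $n|J|/2$ non-overlapping subintervals, one of which is short. Step 1 now contradicts Step 3.
\end{proof}

\section{Forcing terms with two frequencies}\label{sec:two}

We return to the original time variable and prove Theorem \ref{thm:main}. The forcing will be
\[
P=\sum_{j\ge1}K_j+\sum_{j\ge0}W_j .
\]
The term $K_j$ creates a barrier at a level $R_j$. The term $W_j$ carries a winding family of solutions from below the $j$-th barrier to above the next one.

Let $\zeta\in\Z^2$ be primitive, with $\zeta\cdot\omega>0$. Since $\omega_1/\omega_2$ is irrational, $\zeta\cdot\omega$ can be arbitrarily small. The set $\Gamma=\{\theta\in\T^2:\zeta\cdot\theta=0\}$ is the circle $\{s\zeta^\perp:s\in\T\}$. Every orbit crosses it at time intervals $1/(\zeta\cdot\omega)$, and the return map is a rotation.

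Given a schedule of period $\Pi$, put $R=1/(\Pi\,\zeta\cdot\omega)$. We transfer the schedule, dilated by $R$, to every orbit by placing time $0$ on $\Gamma$, and we call the result a \emph{clock}. For an integer $n\ge1$, the formula
\begin{equation}\label{K}
K(s\zeta^\perp+t\omega)=\mathcal K(t/R,ns),\qquad -T/2\le t/R\le\Pi-T/2,
\end{equation}
defines $K\in C(\T^2)$. Along each orbit, $K$ has a primitive which is bounded by $R/100$ and vanishes outside the kick intervals.

\begin{proof}[Proof of Theorem \ref{thm:main}]
All the amplitudes, levels and durations are fixed first. The geometry and the feedback are chosen afterwards.

\paragraph{Step 1)} \emph{Choice of the parameters.}
Fix $\eps_0\in(0,a_0]$. Lemma \ref{lem:start}, with $R=\rho_0$ and $\eps=\eps_0$, gives functions $z^0,q^0$ on some set $[-t_0,t_0]\times\T$. Put $\alpha_0=\eps_0$ and $B=\|q^0\|_\infty+3$. All the forcings below are bounded by $B$, and $C_1$ is the corresponding constant in Lemma \ref{lem:gain}. For $j=1,2,\dots$ we make the following choices, in this order.
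\begin{itemize}
\item[(a)] We take $0<\eps_j\le\eps_{j-1}/2$. If $j\ge2$, we require $\eps_j\le\eta_{j-1}/(100\,\Pi_{j-1})$ and the following condition, which holds for small $\eps_j$ by Gronwall's inequality. If two solutions start from the same point, of level at most $R_{j-1}$, and their forcings differ by at most $4\eps_j$, then for a time $\Pi_{j-1}R_{j-1}$ they stay within distance $1/2$ and their levels differ by at most $1$.
\item[(b)] We take a kick of amplitude at most $\eps_j$, with constants $\gamma_j,\nu_j$ as in Lemma \ref{lem:kick}. We then choose $M_j$ and $L_j$ with
\[
\Lambda_j:=\frac{c_0M_j}{25}\ge\frac{100\,C_1(1+\tau)}{c_0\nu_j},\qquad L_j\ge\max\{C_0M_j,1/\eps_j\}.
\]
\item[(c)] Proposition \ref{prop:barrier} gives $T_j$, hence $\Pi_j$, and $\eta_j$. We may assume $\eta_j\le\min\{\alpha_{j-1},1/100\}$. We put $\alpha_j=\nu_j/\Pi_j$, so that $\alpha_j\le\eps_j$.
\item[(d)] We choose a clock for this schedule, with data $\zeta_j,\Gamma_j,R_j$. We take $R_j$ large with respect to all the previous choices, including the number
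\[
D_j=\sum_{1\le i<j}(1+4B\Pi_i)R_i .
\]
Each of the finitely many conditions on $R_j$ used below involves only those choices. In particular, $R_j\to\infty$ and $R_1\ge\max\rho(z^0)$.
\end{itemize}

\paragraph{Step 2)} \emph{The flow boxes.}
Let $\zeta_0$ be any primitive vector not parallel to $\zeta_1$. For $j\ge1$ the numbers $\zeta_j\cdot\omega$ decrease, so $\zeta_j$ and $\zeta_{j+1}$ are independent for all $j\ge0$. Choose $\theta_j\in\T^2$ with
\[
\zeta_j\cdot\theta_j=0,\qquad\zeta_{j+1}\cdot\theta_j=1/2\pmod 1 .
\]
Thus $\theta_j$ lies at the centre of a working zone of clock $j+1$. The points $\theta_j$ and $\theta_{j+1}$ are rational and distinct, so they lie on different orbits.

Let $H_j=R_{j+1}(\Pi_{j+1}/2-T_{j+1}-2\tau)$. This is the time from the centre of that working zone to the midpoint of its last wait. Choose $H_j'\ge\Pi_{j+1}R_{j+1}$ and a continuous $\varphi_j\ge0$, supported in $(H_j,H_j')$, with integral $1$ and $2BH_j\varphi_j\le\eps_{j+2}$. Define
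\[
\mathcal T_j=\{\theta_j+s\zeta_j^\perp+t\omega:\ |s|\le2\delta_j,\ |t|\le H_j'\}.
\]
We take the numbers $\delta_j>0$ so small that:
\begin{itemize}
\item each of these parametrizations is injective;
\item $\mathcal T_j\cap\mathcal T_{j+1}=\emptyset$;
\item in $\mathcal T_j$, the timing of clock $j+1$ differs by at most one unit of time from its timing at $s=0$.
\end{itemize}
For $j\ge1$ the timing of clock $j$ in $\mathcal T_j$ does not depend on $s$, because the base lies in $\Gamma_j$.

\paragraph{Step 3)} \emph{Definition of $W_j$ and $K_j$.}
Let $m_j$ be a large integer, depending only on the parameters of Step 1; it is specified in Step 6. We define solutions $z_j(t,s)$ for $|s|\le2\delta_j$.

For $j=0$ and $|t|\le t_0$ we put $z_0(t,s)=z^0(t,m_0s/2\delta_0)$. For $j\ge1$, let $t_j=R_j(T_j/2+2\tau)$, so that $[-t_j,t_j]$ consists of a central interval and two kick intervals. We prescribe data at the times $\pm t_j$ on the curve $\{\rho=R_j/2\}$. The datum $z_j(-t_j,s)$ is a fixed point of this curve, and $z_j(t_j,s)=c_j(m_js/2\delta_j)$, where $c_j$ is a loop of degree $1$ in it.

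For $t_j\le|t|\le H_j$ we continue $z_j$ by \eqref{loop}, with $e=0$ and
\begin{equation}\label{fj}
f=\Big(\sum_{1\le i\le j}K_i+\sum_{0\le i\le j-2}W_i\Big)(\theta_j+s\zeta_j^\perp+t\omega).
\end{equation}
The gain is continuous, odd in $t$ and independent of $s$. For $t>0$ it is nonnegative, and it vanishes outside the following three phases.
\begin{itemize}
\item[I.] This phase is absent for $j=0$. It uses the first $M_j$ slots of clock $j$ after $t_j$. The gain is supported in the middle three quarters of each slot, is at most $1/(10L_j)$, and equals this value on the middle half.
\item[II.] This phase starts one unit of time after the end of the working zone containing Phase I, or at $t_0$ if $j=0$. It lasts $\eta_{j+1}R_{j+1}/(10\alpha_j)$. The gain is at most $\alpha_j$, with equality except in the first and the last unit of time.
\item[III.] This phase is like Phase I, with the constant $1/(10L_{j+1})$. It uses the last $M_{j+1}$ slots of the working zone of clock $j+1$ centred at $\theta_j$.
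\end{itemize}
Since $\eta_{j+1}\le\alpha_j$ and $R_{j+1}$ is large, Phase II ends before the time $R_{j+1}/5$. So everything that precedes Phase III takes place inside the middle wait of clock $j+1$.

Put $w_j=av/\rho$ along $z_j$. For $|t|\le t_j$ put $w_j=0$ if $j\ge1$, and $w_0=q^0(t,m_0s/2\delta_0)$. For $|t|>H_j$ put $w_j=0$. Let $0\le\chi_j\le1$ be continuous, equal to $1$ on $[-\delta_j,\delta_j]$ and to $0$ at $\pm2\delta_j$. We define
\[
W_j=\chi_j(s)\Big(w_j(t,s)-\varphi_j(t)\int_\R w_j(t',s)\,dt'\Big)\ \text{ in }\mathcal T_j,\qquad W_j=0\ \text{ elsewhere},
\]
and we call the term containing $\varphi_j$ the \emph{tail}. The function $W_j$ is continuous and has integral zero over each passage through $\mathcal T_j$. So its integrals along orbit segments are bounded by $4B\Pi_{j+1}R_{j+1}$. Consequently:
\begin{equation}\label{old}
\begin{gathered}
\text{any sum of distinct terms $K_i$ with $i<j$ and $W_i$ with $i\le j-2$}\\
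\text{has integrals along orbit segments bounded by $D_j$.}
\end{gathered}
\end{equation}

It remains to choose the integer $n_j$ which defines $K_j$ through \eqref{K}. Let $h_j\in C(\T^2)$ be the sum of the Phase III part of $W_{j-1}$ and the Phase I part of $W_j$, for both signs of $t$. It is supported in the slots of clock $j$, and $|h_j|\le1/(10L_j)$ because the two boxes are disjoint. Since $K_j$ vanishes in its working zones, \emph{$h_j$ does not depend on $n_j$}.

Let $e_j$ be the Phase II part of $W_j$, and let $E_j$ be the compact part of $\mathcal T_j$ corresponding to the times of Phase II, again for both signs of $t$. A working zone of clock $j$ which meets $\operatorname{supp}h_j$ lies either in $\mathcal T_{j-1}$, or in $\mathcal T_j$ at times outside Phase II. In both cases it does not meet $E_j$. By compactness we can choose $n_j$ so large that:
\begin{itemize}
\item the translates of a working zone by $s\zeta_j^\perp$, with $s$ in an interval of length $2/n_j$, do not meet both $\operatorname{supp}h_j$ and $E_j$;
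\item $|h_j(\theta+s\zeta_j^\perp)-h_j(\theta)|\le\eta_j/(10\,\Pi_j)$ for all $\theta$ and $|s|\le2/n_j$.
\end{itemize}

The definitions are thus made in the following order: first $W_0$; then, for $j=1,2,\dots$, Phase I of $W_j$, the function $K_j$, and the rest of $W_j$. For $j\ge1$ we have $\|K_j\|_\infty,\|W_j\|_\infty\le\eps_j$. So $P$ is continuous and bounded by $B$, and under \eqref{h3} it is bounded by $3\eps_0$. Its average is zero, since every term has bounded primitives along orbits.

\paragraph{Step 4)} \emph{We have $\rho(z_j)\ge\rho_0$ for $t_j\le|t|\le H_j$, and $\rho(z_j(\pm H_j,s))\ge10R_{j+1}$.}
We treat $t>0$; negative times are symmetric.

Phases I and III obey the same estimate. For Phase I we consider the whole working zone following $t_j$. For Phase III we consider the interval from the end of Phase II to $H_j$. Write $\Pi,R,M,L,\Lambda,D$ for the parameters with index $j$ in the first case, and $j+1$ in the second. The interval has length at most $\Pi R$ and contains $M$ active slots. By \eqref{old}, $f$ has a primitive bounded by $D$ on it.

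Suppose that the initial level is at least $r_0R$, with $r_0>0$ independent of $R$. Apply Lemma \ref{lem:gain}(i) with $\alpha=1/(10L)$ on the middle halves of the active slots, and with $\alpha=0$ on the other $M+1$ intervals. As long as $\rho\ge r_0R/2$, the errors add up to at most
\[
E=C_1D\,(2M+1+2\Pi/r_0),
\]
which does not depend on $R$. The product of the factors $1-C_0\alpha$ is at least $9/10$, since $L\ge C_0M$, and each active slot contributes $c_0R/20$. Hence $\rho\ge\frac9{10}r_0R-E$ throughout, and the final level is at least $\frac9{200}c_0MR-E$. For large $R$ we conclude that
\begin{equation}\label{slots}
\rho>r_0R/2\ \text{ throughout},\qquad\text{and the final level is at least }\Lambda R .
\end{equation}

Let $j\ge1$, and omit the index $j$ from the parameters. By \eqref{slots} with $r_0=1/2$, the level is at least $\Lambda R-2B$ when the gain of Phase II reaches the value $\alpha$. Now $f$ has a primitive which is the sum of two terms. One is bounded by $D$. The other comes from $K_j$; it is bounded by $R/100$ and is nonzero only for a time $4\tau R$ in each period $\Pi R$. As long as $\rho\ge\Lambda R/4$, the error in Lemma \ref{lem:gain}(i) after a time $\ell$ is therefore
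\[
\mathcal E\le C_1\Big(\frac R{100}+D\Big)+\frac{4C_1}{\Lambda R}\Big[\frac{\tau R^2}{25}\Big(1+\frac\ell{\Pi R}\Big)+D\ell\Big]\le\frac{\Lambda R}8+\frac{c_0\alpha}2\,\ell .
\]
The last inequality uses (b), the identity $\alpha=\nu/\Pi$, and the largeness of $R$. So \eqref{gain} gives $\rho\ge\Lambda R/3+c_0\alpha\ell/2$, and the level never falls to $\Lambda R/4$.

At the end of Phase II the level is thus at least $c_0\eta_{j+1}R_{j+1}/20$. The same holds for $j=0$, directly from \eqref{gain}, because then $f=0$ and the level is nondecreasing. We now apply \eqref{slots} to Phase III, with $r_0=c_0\eta_{j+1}/20$. Since $\Lambda_{j+1}\ge10$, the claim follows.

\paragraph{Step 5)} \emph{For $j\ge1$ and $\theta\in\Gamma_j$, the function $\tilde p(t,s)=P(\theta+s\zeta_j^\perp+R_jt\omega)$ is $\eta_j$-adapted.}
The term $K_j$ has the required form, with $n=n_j$, because the return map of $\Gamma_j$ is a rotation. Also, $|e_j|\le\nu_j/\Pi_j$. The remainder $P-K_j-h_j-e_j$ is the sum of three groups of terms.
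\begin{itemize}
\item[(1)] The terms $K_i$ with $i<j$ and $W_i$ with $i\le j-2$. Their sum has integrals bounded by $D_j$.
\item[(2)] The part of $W_{j-1}$ corresponding to the values of $|t|$ before Phase III. It lies in the middle wait of clock $j$, and is met at most once in each period. Its $L^1$ norm there is at most $\eta_jR_j/5$, plus a constant independent of $R_j$.
\item[(3)] The tails of $W_{j-1}$ and $W_j$, Phase III of $W_j$, and all $K_i$, $W_i$ with $i>j$. Their sum is bounded by $7\eps_{j+1}\le\eta_j/(10\,\Pi_j)$.
\end{itemize}
In rescaled time, and for large $R_j$, the integrals of the remainder over subintervals of a period are therefore at most $\eta_j/2$. On an $s$-interval of length $2/n_j$ we freeze the variable $s$ in $h_j$, which adds at most $\eta_j/10$. By the choice of $n_j$, on each piece either $h_j$ or $e_j$ vanishes for all $s$ in this interval. This proves the claim.

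We shall also need an estimate between the last slot of a working zone of clock $j$ and the first slot of the next one. On such an interval, $h_j$ and the group (2) vanish. The sum of $K_j$, $e_j$ and the group (3) has $L^1$ norm at most $R_j/30$. Lemma \ref{lem:gain}(i), with $a=\alpha=0$ and with the group (1) as $f$, gives the following for large $R_j$:
\begin{equation}\label{drop}
\begin{gathered}
\text{within such an interval, a level which is at least $\tfrac45R_j$}\\
\text{drops by at most $\tfrac1{10}R_j$, in either time direction.}
\end{gathered}
\end{equation}

\paragraph{Step 6)} \emph{Conclusion.}
Suppose that $\mathcal A(\bar\rho)\ne\emptyset$ for some $\bar\rho$, and call this assertion $(A_0)$. We prove by induction, for every $j\ge1$, the assertion
\[
(A_j)\qquad\text{there is $(\theta,x)\in\mathcal A(\bar\rho)$ with $\theta\in\Gamma_j$ and $\rho(x(0))\ge2R_j$.}
\]
This is absurd as soon as $2R_j>\bar\rho$.

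Assume $(A_j)$ for some $j\ge0$. Lemma \ref{lem:family} gives a continuous family $X(t,s)$, $s\in\R$, with $(\theta_j+s\zeta_j^\perp,X(\cdot,s))\in\mathcal A(\bar\rho)$. If $j\ge1$, we can take it to pass through the solution given by $(A_j)$. In that case Step 5 and Proposition \ref{prop:barrier} give $\rho(X(0,s))\ge\frac9{10}R_j$ for \emph{all} $s$; here we use that $\rho/(Rr)\to1$. By \eqref{drop},
\begin{equation}\label{outside}
\rho(X(t,s))\ge\tfrac45R_j\qquad\text{for }|t|\le t_j\quad(j\ge1).
\end{equation}

From now on $|s|\le\delta_j$. Suppose that $\rho(X(t,s))\ge3R_{j+1}$ for some $s$, with $t=H_j$ or $t=-H_j$. We follow this solution to the nearest crossing of $\Gamma_{j+1}$, and \eqref{drop} gives $(A_{j+1})$. So it remains to exclude the possibility that
\begin{equation}\label{inside}
\rho(X(\pm H_j,s))<3R_{j+1}\qquad\text{for all }|s|\le\delta_j .
\end{equation}

Let $z(t,s)$ be the solutions for the actual forcing $P(\theta_j+s\zeta_j^\perp+t\omega)$ which have the same data as $z_j$. For $j\ge1$ we use the data at $\pm t_j$, and define $z$ for $t_j\le|t|\le H_j$. For $j=0$ we use the data at $-t_0$, and define $z$ for $|t|\le H_0$.

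In this part of $\mathcal T_j$, the terms $W_{j-1}$, $W_{j+1}$, $K_{j+1}$ and the tail of $W_j$ all vanish. By \eqref{fj}, the forcings of $z$ and $z_j$ therefore differ by at most $4\eps_{j+2}$. Condition (a) and Step 4 give
\[
|z-z_j|\le\tfrac12,\qquad|z|\ge\tfrac12\ \text{ for }t_j\le|t|\le H_j,\qquad\rho(z(\pm H_j,s))\ge9R_{j+1}.
\]

For a path $c:[-\delta_j,\delta_j]\to\R^2\setminus\{0\}$, let $[c]$ be the increment of its argument, divided by $2\pi$. We write $\approx$ for equality up to an error which is bounded in terms of the parameters of Step 1 only, and so independently of $m_j$, $\delta_j$ and $X$. By construction,
\[
[z(t_j,\cdot)]\approx m_j,\qquad[z(-t_j,\cdot)]\approx0 .
\]
Under \eqref{inside}, both families have level at most $3R_{j+1}+2BH_j$ for $|t|\le H_j$. We use two facts.

First, let $c(t,s)$ be continuous and nonzero on $[t',t'']\times[-\delta_j,\delta_j]$, with $|\dot c|\le C|c|$. The argument of $c$ has zero increment around this rectangle, so $[c(t',\cdot)]$ and $[c(t'',\cdot)]$ differ by at most $C(t''-t')/\pi$. This applies, with $C$ depending only on Step 1, in three cases:
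\begin{itemize}
\item to $c=z$, for $t_j\le|t|\le H_j$;
\item to $c=X$, for $|t|\le t_j$ and $j\ge1$, by \eqref{outside};
\item to $c=z-X$, wherever $z$ is defined. Indeed, the two solutions have the same forcing and different levels at $\pm H_j$, and $g$ is locally Lipschitz.
\end{itemize}

Second, let $c_1,c_2$ be paths with $\rho(c_1)\le\frac34\rho(c_2)$ and $\rho(c_2)\ge R_1/2$. Since $V(\lambda u)\le V(u)+C$ for $0\le\lambda\le1$, and $R_1$ is large, the paths $c_2-\lambda c_1$ do not vanish. Their endpoints move along segments, so $|[c_2-c_1]-[c_2]|\le1$.

These facts and \eqref{inside} give
\begin{gather*}
[(z-X)(t_j,\cdot)]\approx[(z-X)(H_j,\cdot)]\approx[z(H_j,\cdot)]\approx m_j,\\
[(z-X)(-t_j,\cdot)]\approx[(z-X)(-H_j,\cdot)]\approx[z(-H_j,\cdot)]\approx0 .
\end{gather*}
On the other hand, $[(z-X)(t_j,\cdot)]\approx[(z-X)(-t_j,\cdot)]$. For $j=0$ this is the first fact. For $j\ge1$ we have $\rho(z(\pm t_j,s))=R_j/2$, so \eqref{outside} and the two facts give
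\[
[(z-X)(t_j,\cdot)]\approx[X(t_j,\cdot)]\approx[X(-t_j,\cdot)]\approx[(z-X)(-t_j,\cdot)] .
\]
Hence $m_j\approx0$. The resulting bound on $m_j$ depends only on the parameters of Step 1, and in Step 3 we take $m_j$ larger than this bound. Thus \eqref{inside} is impossible, $(A_{j+1})$ holds, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ah} S. Ahmad, A nonstandard resonance problem for ordinary differential equations, \emph{Trans. Amer. Math. Soc.} 323 (1991), 857--875.

\bibitem{Fi} A. M. Fink, \emph{Almost Periodic Differential Equations}, Lecture Notes in Math. 377, Springer, 1974.

\bibitem{FF} A. M. Fink and P. O. Frederickson, Ultimate boundedness does not imply almost periodicity, \emph{J. Differential Equations} 9 (1971), 280--284.

\bibitem{GV} G. Gentile and F. Vaia, Response solutions for forced systems with large dissipation and arbitrary frequency vectors, arXiv:1606.06878.

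\bibitem{Jo} R. A. Johnson, A linear, almost periodic equation with an almost automorphic solution, \emph{Proc. Amer. Math. Soc.} 82 (1981), 199--205.

\bibitem{La} A. C. Lazer, On Schauder's fixed point theorem and forced second-order nonlinear oscillations, \emph{J. Math. Anal. Appl.} 21 (1968), 421--425.

\bibitem{LZ} M. Levi and E. Zehnder, Boundedness of solutions for quasiperiodic potentials, \emph{SIAM J. Math. Anal.} 26 (1995), 1233--1256.

\bibitem{Li} J. E. Littlewood, Unbounded solutions of $\ddot y+g(y)=p(t)$, \emph{J. London Math. Soc.} 41 (1966), 491--496.

\bibitem{Mo} J. Moser, Combination tones for Duffing's equation, \emph{Comm. Pure Appl. Math.} 18 (1965), 167--181.

\bibitem{Or} R. Ortega, A boundedness result of Landesman--Lazer type, \emph{Differential Integral Equations} 8 (1995), 729--734.

\bibitem{Or2} R. Ortega, The pendulum equation: from periodic to almost periodic forcings, \emph{Differential Integral Equations} 22 (2009), 801--814.

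\bibitem{OT} R. Ortega and M. Tarallo, Almost periodic upper and lower solutions, \emph{J. Differential Equations} 193 (2003), 343--358.

\bibitem{OV} R. Ortega and G. Verzini, A variational method for the existence of bounded solutions of a sublinear forced oscillator, \emph{Proc. London Math. Soc.} 88 (2004), 775--795.

\bibitem{SV} N. Soave and G. Verzini, Bounded solutions for a forced bounded oscillator without friction, \emph{J. Differential Equations} 256 (2014), 2526--2558.

\bibitem{St} J. J. Stoker, \emph{Nonlinear Vibrations in Mechanical and Electrical Systems}, Interscience, 1950.

\bibitem{Ve} G. Verzini, Bounded solutions to superlinear ODEs: a variational approach, \emph{Nonlinearity} 16 (2003), 2013--2028.

\end{thebibliography}

\end{document}
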